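\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}^2}
\newcommand{\hr}{\mathbb{H}^2\times\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wh}{\widehat}
\newcommand{\ve}{\varepsilon}
\renewcommand{\S}{\Sigma}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On the classification of horizontal $k$-unduloids in $\hr$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $H>1/2$ and $k\geq3$, we classify the Alexandrov embedded
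surfaces of genus zero in $\hr$ with constant mean curvature $H$ and $k$
embedded horizontal ends. They are in bijection with the simply connected
spherical surfaces with $k$ logarithmic branch points. In particular,
three given necksizes are realized if and only if they satisfy the
spherical triangle inequalities.
\end{abstract}

\section{Introduction.}

Korevaar, Kusner and Solomon~\cite{KKS} proved that a properly embedded
annular end of nonzero constant mean curvature in $\R^3$ is asymptotic to
an unduloid. Building on this, Gro\ss e-Brauckmann, Kusner and Sullivan
classified the Alexandrov embedded examples of genus zero with three
ends~\cite{GKS1}, and then those with $k$ coplanar ends~\cite{GKS2}, by
means of spherical metrics on the disk; see also~\cite{GKKRS}.

In $\hr$, surfaces of genus zero with $k$ ends were constructed by
Morabito and Rodr\'iguez~\cite{MR} and Pyo~\cite{Pyo} for $H=0$, and by
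Plehnert~\cite{Pl} for $0<H\leq1/2$. The range that resembles the
Euclidean theory is $H>1/2$, where spheres and rotational unduloids
exist~\cite{HH}. In this range Espinar, G\'alvez and Rosenberg~\cite{EGR}
excluded properly embedded surfaces of finite topology with one end, and
Mazet~\cite{Ma} showed that those contained in a vertical solid cylinder
are rotational.

Manzano and Torralbo~\cite{MT1,MT2} found a second family with two ends,
the {\em horizontal unduloids}, which are periodic along a horizontal
geodesic and have no rotational symmetry. As far as we know, no
classification with three or more ends was available for any $H>1/2$.
In this paper we extend the classification of~\cite{GKS1,GKS2} to
surfaces with horizontal ends in $\hr$, for all $H>1/2$ and all $k$.

We fix $H>1/2$ and let $\Sp$ be the round sphere of curvature $4H^2-1$,
whose radius is $R=(4H^2-1)^{-1/2}$. An {\em $H$-surface} is a connected
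immersed surface of constant mean curvature $H$ in $\hr$. We write $g$
for its metric, $A$ for its shape operator, $N$ for the unit normal
opposite to the mean curvature vector, $h$ for the restriction of the
coordinate $t\in\R$, and $\nu=\langle N,\partial_t\rangle$. A properly
immersed $H$-surface $\S$ is {\em Alexandrov embedded} if its immersion
extends to a proper immersion of a connected three-manifold $W$ with
$\partial W=\S$ and outer normal $N$.

\begin{definition}
A {\em horizontal $k$-unduloid} is an Alexandrov embedded $H$-surface of
genus zero with $k$ ends, each of which has an embedded representative
at bounded distance from a horizontal geodesic.
\end{definition}

No symmetry, curvature bound or asymptotic model is assumed. The
classifying objects are the following.

\begin{definition}\label{deflog}
A {\em logarithmic surface} is a simply connected surface $\cD$, locally
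isometric to $\Sp$, whose metric completion adds a nonempty set $P$ with
the following property. For some $\ve>0$, the punctured
$\ve$-neighborhood of every point of $P$ is isometric to the universal
cover of a punctured disk of radius $\ve$ in $\Sp$. If $P$ has $k$
elements, $\cD$ is a {\em $k$-point surface}.
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{thmmain}
Let $H>1/2$ and $k\geq3$. After a vertical translation, every horizontal
$k$-unduloid $\S$ is symmetric with respect to $\hh\times\{0\}$, and its
upper half $\S^+=\{h>0\}$, with the metric
$$\wh g=g-(*dh)^2,$$
is a $k$-point surface. This gives a bijection from the congruence
classes of horizontal $k$-unduloids onto the isometry classes of
$k$-point surfaces.
\end{theorem}

By a theorem of Nevanlinna, recalled in Section~\ref{seclog}, the
$k$-point surfaces depend on $2k-3$ real parameters. Their points
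develop to a cyclic sequence $a_1,\dots,a_k\in\Sp$, and we call
$n_j={\rm dist}(a_j,a_{j+1})/R\in(0,\pi]$ the {\em necksizes}. We will
see that the pointed limits of $\S$ along its $j$-th end are congruent to
the horizontal unduloid whose neck has length $2Rn_j$.

\begin{corollary}\label{cortri}
Three numbers $n_1,n_2,n_3\in(0,\pi]$ are the necksizes of a horizontal
$3$-unduloid if and only if
$$n_1+n_2+n_3\leq2\pi,\quad n_1\leq n_2+n_3,\quad n_2\leq n_3+n_1,\quad
n_3\leq n_1+n_2.$$
Up to congruence, there are exactly two such surfaces if all four
inequalities are strict, and exactly one otherwise.
\end{corollary}

We deduce Theorem~\ref{thmmain} from a classification that also allows
infinitely many ends.

\begin{definition}
A {\em simple bigraph} is a complete, noncompact $H$-surface $\S$ such
that $h$ and $|A|$ are bounded, $\S^+$ is simply connected, $\nu>0$ on
$\S^+$, and the reflection $t\mapsto-t$ lifts to an involution of $\S$
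whose fixed set is $\{h=0\}\neq\emptyset$.
\end{definition}

\begin{theorem}\label{thmbi}
For $H>1/2$, the map $\S\mapsto(\S^+,\wh g)$ is a bijection from the
congruence classes of simple bigraphs onto the isometry classes of
logarithmic surfaces.
\end{theorem}

\begin{remark}
The statements are modeled on~\cite{GKS1,GKS2}. For the proof, we
recover the height function as the solution of a single scalar Dirichlet
problem on $\cD$, so no period problem arises. We do not determine which
horizontal $k$-unduloids are globally embedded, and we do not treat
positive genus or ends that are not horizontal.
\end{remark}

Section~\ref{secprel} collects the facts we need about multigraphs and
spherical surfaces. The results above are proved in
Section~\ref{secproofs}, except for a boundary regularity statement that
is left to Section~\ref{secreg}.

\section{Preliminaries.}\label{secprel}

On an $H$-surface one has
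\begin{equation}\label{eqbasic}
\Delta h=-2H\nu,\qquad |\nabla h|^2=1-\nu^2,\qquad
|\nabla^2h|=|\nu||A|,\qquad |\nabla\nu|=|A\nabla h|,
\end{equation}
and $\nu$ is a Jacobi function. We call the surface a {\em multigraph}
if $\nu>0$.

\subsection{The spherical metric of a multigraph}

Let $h$ be a function with $|\nabla h|<1$ on an oriented surface with
metric $g$, and put
$$\nu=\sqrt{1-|\nabla h|^2},\qquad g_0=g-dh^2,\qquad \wh g=g-(*dh)^2.$$
The form $dh$ has the same norm for $g$ and $\wh g$, and
\begin{equation}\label{eqconf}
\nu^2g=\wh g-dh^2,\qquad \nu^2g\leq\wh g\leq g.
\end{equation}
Thus each of the pairs $(g,h)$, $(g_0,h)$ and $(\wh g,h)$ determines the
other two. For the metric $\wh g$ we consider the equation
\begin{equation}\label{eqE}
\dv\Big(\frac{\nabla v}{\sqrt{1-|\nabla v|^2}}\Big)=-2H,
\qquad|\nabla v|<1.
\end{equation}

The next lemma amounts to composing Daniel's sister
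correspondence~\cite{Da} with Lee's extension of Calabi's
duality~\cite{Lee}. We give a direct proof.

\begin{lemma}\label{lemdual}
The graph of $h$ over the metric $g_0$ has mean curvature $H$ for the
downward normal if and only if $h$ solves~\eqref{eqE}. In that case the
curvatures of $\wh g$ and $g_0$ satisfy $\wh K=K_0+4H^2$.
\end{lemma}
\begin{proof}
Either equation makes $dh\neq0$ on a dense set, where we compute. Take a
$g$-orthonormal coframe with $dh=\sin\alpha\,\omega_1$ and
$\nu=\cos\alpha$. Then $(\nu\omega_1,\omega_2)$ is orthonormal for $g_0$
and $(\omega_1,\nu\omega_2)$ is orthonormal for $\wh g$. Both equations
say that
\begin{equation}\label{eqform}
d(\sin\alpha\,\omega_2)=-2H\nu\,\omega_1\wedge\omega_2.
\end{equation}
Write $d\omega_1=a\,\omega_1\wedge\omega_2$ and
$d\omega_2=b\,\omega_1\wedge\omega_2$, so that $a\omega_1+b\omega_2$ is
the connection form of $g$. From~\eqref{eqform} and $d(dh)=0$ we get
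$$d\alpha=-(2H+b\tan\alpha)\,\omega_1+a\tan\alpha\,\omega_2.$$
Hence the connection forms of the other two coframes are
$$\theta_0=\frac{a\omega_1+b\omega_2}{\nu},\qquad
\wh\theta=\theta_0+2H\sin\alpha\,\omega_2.$$
Their differentials are $-K_0\,\nu\,\omega_1\wedge\omega_2$ and
$-\wh K\,\nu\,\omega_1\wedge\omega_2$, and~\eqref{eqform} finishes the
proof.
\end{proof}

On a multigraph $K_0=-1$, so $\wh g$ is locally isometric to $\Sp$.
Conversely, let $v$ solve~\eqref{eqE} on a simply connected surface
locally isometric to $\Sp$. Then $g_0$ is hyperbolic, and its developing
map together with $h=v$ defines a multigraph in $\hr$, unique up to an
isometry of $\hh$. We call it {\em the multigraph of $v$}.

\begin{lemma}\label{lemest}
Consider a multigraph with $0<h\leq h_0$ on which $\{h\geq\delta\}$ is
complete for every $\delta>0$. There is $\Lambda=\Lambda(H,h_0)$ such
that
$$|A|+|\nabla\log\nu|\leq\frac{\Lambda}{h},\qquad
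\nu\geq\frac12\exp\Big(-\frac{2\Lambda h_0}{h}\Big).$$
\end{lemma}
\begin{proof}
The surface is stable because $\nu>0$, and the intrinsic ball of radius
$h(q)/2$ about a point $q$ is relatively compact. The bound on $A$ is
then the curvature estimate for stable $H$-surfaces~\cite{RST}. The bound
on $\nabla\log\nu$ follows from the Harnack and gradient estimates for
the Jacobi equation at scale $h(q)$.

Suppose that the second inequality fails at $q$. Follow the ascending
gradient line of $h$ from $q$ for length $2h_0$. Along it $\nu<1/2$, so
it meets no critical point, and $h$ increases by more than $h_0$. This is
impossible.
\end{proof}

We also need the solvability of the Dirichlet problem for spacelike
graphs, due to Gerhardt~\cite{Ge} and Bartnik~\cite{Ba}, in the following
case: on a compact Riemannian disk with smooth boundary,
equation~\eqref{eqE} has a smooth solution with zero boundary values.

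\subsection{Logarithmic surfaces}\label{seclog}

Let $\cD$ be a logarithmic surface and let $d$ be the distance to $P$.
Every point is joined to $P$ by a minimizing geodesic, so $d\leq\pi R$.

For $n\in(0,\pi]$, let $\cD(n)$ be the universal cover of the complement
in $\Sp$ of two points at distance $Rn$. It is a $2$-point surface. A lift
of a simple arc between the two points cuts it into two {\em halves}.
The following facts are due to Nevanlinna~\cite{Ne}; see~\cite{GKS2,GKKRS}
for a treatment in terms of metrics.

\begin{proposition}\label{propNev}
For $k\geq2$, the $k$-point surfaces are exactly the pullbacks of $\Sp$
by meromorphic functions on $\mathbb C$ whose Schwarzian derivative is a
polynomial of degree $k-2$. The points of $P$ correspond to the $k$
Stokes sectors, and consecutive asymptotic values $a_j,a_{j+1}$ are
distinct. The surface contains disjoint subsets
$\mathcal E_1,\dots,\mathcal E_k$, with $\mathcal E_j$ isometric to a
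half of $\cD(n_j)$, whose complement meets every set $\{d\geq\delta\}$,
$\delta>0$, in a relatively compact set.
\end{proposition}

Our barriers are the rotational solutions of~\eqref{eqE}. Let $r$ be the
distance to a point of $\Sp$ and $S(r)=R\sin(r/R)$. For $a\geq0$, define
$w_a$ by
$$\frac{S(r)\,w_a'(r)}{\sqrt{1-w_a'(r)^2}}=a-2H\int_0^rS,\qquad w_a(0)=0.$$
The solution $w_0$ is smooth at the center and strictly decreasing. For
$a>0$ we have $w_a(r)=r-O(r^3)$ as $r\to0$. Since $w_a\to w_0$ as
$a\to0$, the first positive zero $r_a$ of $w_a$ exists for small $a$ and
tends to zero with $a$.

\section{The classification results.}\label{secproofs}

\subsection{The proof of Theorem~\ref{thmbi}.}

For an open subset $V$ of a logarithmic surface $\cD$, let $d_V$ be the
distance to $P\cup(\cD\setminus V)$. A solution of~\eqref{eqE} on $V$ is
{\em tame} if $\sup\{|\nabla v|\mid d_V\geq\delta\}<1$ for every
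$\delta>0$.

\begin{lemma}\label{lemcomp}
If $v_1,v_2$ are positive tame solutions on $V$ and $v_1\leq d_V$, then
$v_1\leq v_2$.
\end{lemma}
\begin{proof}
Suppose that $M=\sup(v_1-v_2)>0$; note that $M\leq\pi R$. The function
$w=M-v_1+v_2\geq0$ solves a linear equation in divergence form, which is
uniformly elliptic on $\{d_V\geq M/4\}$. If $w(q)<M/2$, then
$d_V(q)>M/2$. A geodesic realizing $d_V(q)$ has length at most $\pi R$
and passes through a point $q'$ with $d_V(q')=M/2$, where $w(q')\geq M/2$.
The Harnack inequality along this geodesic gives $w(q)\geq c\,w(q')$,
with $c>0$ independent of $q$. This contradicts $\inf w=0$.
\end{proof}

\begin{proposition}\label{propsol}
On a logarithmic surface there is exactly one solution $v$
of~\eqref{eqE} with $0<v\leq d$. It is tame, and it is bounded away from
zero on each set $\{d\geq\delta\}$.
\end{proposition}
\begin{proof}
Let $v$ be any such solution and let $d(q)\geq\delta$. On the disk of
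radius $\delta/2$ about $q$ we have $v\geq w_0-w_0(\delta/2)$, and so
\begin{equation}\label{eqlow}
v(q)\geq-w_0(\delta/2)>0.
\end{equation}
The sets $\{v\geq\delta\}$ are complete for $\wh g$, hence for $g$. Thus
Lemma~\ref{lemest} applies to the multigraph of $v$ with $h_0=\pi R$.
With~\eqref{eqlow}, it shows that $v$ is tame, and Lemma~\ref{lemcomp}
gives uniqueness.

For existence, exhaust $\cD$ by smooth compact disks and let $v_m$ be the
solution with zero boundary values on the $m$-th disk. The $v_m$ are
positive in the interior and increase with $m$, by the maximum principle.
They are $1$-Lipschitz, so $v_m\leq d$. By Lemma~\ref{lemest},
$|\nabla v_m|$ stays away from $1$ on each compact set. Hence $v_m$
converges smoothly to a solution.
\end{proof}

The next statement is proved in Section~\ref{secreg}.

\begin{proposition}\label{propreg}
The multigraph of the solution in Proposition~\ref{propsol} is the upper
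half of a simple bigraph.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmbi}]
Let $\S$ be a simple bigraph. By symmetry, $\nu=0$ on $\partial\S^+$.
Each component of $\partial\S^+$ is noncompact, since $\S^+$ is simply
connected and $\S$ is noncompact.

There is $\delta>0$ such that $|\nabla h|\geq1/2$ on
$\{0\leq h\leq\delta\}$. Otherwise there are points with $h\to0$ and
$\nu\geq\sqrt3/2$. As $A$ is bounded, they stay away from
$\partial\S^+$, and neighborhoods of them subconverge, after isometries
of $\hh$, to a multigraph on which $h$ has an interior minimum. This
contradicts $\Delta h=-2H\nu$. Hence the gradient flow of $h$ identifies
$\{0\leq h\leq\delta\}$ with a disjoint union of collars
$\Gamma\times[0,\delta]$, one for each component $\Gamma$ of
$\partial\S^+$.

We next describe the completion of $(\S^+,\wh g)$. The tensor $\wh g$ is
smooth up to $\Gamma$ and vanishes on its tangent vectors. So $\Gamma$
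defines a single point $p_\Gamma$ of the completion, and on its collar
$$h\leq{\rm dist}_{\wh g}(\,\cdot\,,p_\Gamma)\leq2h.$$
Since $h$ is $1$-Lipschitz for $\wh g$, distinct points $p_\Gamma$ are at
distance at least $2\delta$. A Cauchy sequence with $h\to0$ eventually
lies in one collar and converges to its point $p_\Gamma$. Any other
Cauchy sequence converges in $\S^+$, by Lemma~\ref{lemest}
and~\eqref{eqconf}. Thus the completion adds exactly the points
$p_\Gamma$.

Let $\Phi\colon\S^+\to\Sp$ be the developing map, extended to the
completion, and fix $\ve<\min\{\delta/2,R\}$. Each point within distance
$\ve$ of $p_\Gamma$ is joined to it by a minimizing geodesic. Hence
$\Phi$ maps the punctured $\ve$-ball about $p_\Gamma$ to the one about
$\Phi(p_\Gamma)$, preserving the distance to the centers. Paths therefore
lift, and this map is a covering. Its domain is connected, since points
close to $p_\Gamma$ are joined by short paths. It has infinitely many
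sheets, since the closed noncompact curve $\Gamma\times\{\ve/4\}$ lies
over a compact annulus. So $(\S^+,\wh g)$ is a logarithmic surface.

On it, $h$ solves~\eqref{eqE} and $0<h\leq d$. By
Proposition~\ref{propsol}, $\wh g$ determines $h$. It then determines
$g_0$, and so $\S$ up to congruence. This proves injectivity.
Surjectivity is Proposition~\ref{propreg}.
\end{proof}

\subsection{The proof of Theorem~\ref{thmmain}.}

We must show that the horizontal $k$-unduloids are exactly the simple
bigraphs for which $\partial\S^+$ has $k$ components. We use the flux of
a Killing field $K$ across a cycle $\Gamma=\partial D$ on an $H$-surface,
$$F(K)=\int_\Gamma\langle K,\eta\rangle-2H\int_D\langle K,n_D\rangle,$$
where the conormal $\eta$ and the normal $n_D$ are compatibly oriented.
It depends only on the homology class of $\Gamma$. The next two lemmas
adapt arguments from~\cite{KKS}.

\begin{lemma}\label{lemarea}
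Let $E$ be a properly embedded annular end of an $H$-surface, at bounded
distance from a horizontal geodesic. Then the area of $E$ in unit balls
is uniformly bounded. In particular, $E$ has linear area growth.
\end{lemma}
\begin{proof}
In Fermi coordinates the ambient metric is
$\cosh^2\!\rho\,dx^2+d\rho^2+dt^2$. On $E$ the functions $\rho$ and $t$
are bounded, and we may assume that $x\to+\infty$. For large $c_0$, the
noncompact component of $E\cap\{x\geq c_0\}$ separates $\{x\geq c_0\}$.
Let $\Omega$ be the side on which $\rho$ and $t$ are bounded. The flux of
$\partial_x$ across $E\cap\{x=c\}$ does not depend on $c$, and for large
$c$ the spanning region $\Omega\cap\{x=c\}$ has bounded area. Hence
$\int_{E\cap\{x=c\}}|\nabla x|\leq C$, and the coarea formula gives
\begin{equation}\label{eqx}
\int_{E\cap\{|x-c|\leq2\}}|\nabla x|^2\leq4C.
\end{equation}

The ambient Hessian of $f=\cosh\rho+t^2/2$ is at least $d\rho^2+dt^2$,
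so $\Delta f\geq1-2H\,df(N)$ on $E$. Let $\chi(x)$ be a cutoff equal to
$1$ for $|x-c|\leq1$ and to $0$ for $|x-c|\geq2$. Then
$$\int_E\chi^2\leq-2\int_E\chi\chi'\langle\nabla x,\nabla f\rangle
+2H\int_E\chi^2\,df(N).$$
The last integral is bounded, by the divergence theorem in $\Omega$. The
Cauchy--Schwarz inequality and~\eqref{eqx} now bound $\int_E\chi^2$
independently of $c$.
\end{proof}

\begin{lemma}\label{lemcurv}
The second fundamental form of such an end $E$ is bounded.
\end{lemma}
\begin{proof}
Otherwise, rescaling about suitable diverging points of large curvature
gives a connected, nonflat, properly embedded minimal surface of genus
zero in $\R^3$. By Lemma~\ref{lemarea} and the monotonicity formula it
has quadratic area growth. So it has finitely many ends and finite total
curvature, and it is a catenoid by~\cite{LR}.

Thus $E$ contains simple closed curves $\Gamma_m$, of length
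$\ell_m\to0$ and through points $q_m$, that approximate the waist. Their
fluxes are
\begin{equation}\label{eqflux}
F_m(K)=\ell_m\big(\langle K(q_m),e_m\rangle+o(1)\big),
\end{equation}
where $e_m$ is a unit vector along the axis. This holds uniformly for
Killing fields with $K$ and $\nabla K$ bounded at $q_m$. In particular
$F_m\neq0$. As $E$ is an annulus, $F_m=\pm F$, where $F$ is the flux
across $\partial E$. By~\eqref{eqflux}, $F(\partial_t)=0$, so the
vertical component of $e_m$ tends to zero.

For a point of $\hh$, let $K_1,K_2$ generate the unit speed translations
along two orthogonal geodesics through it, and let $K_3$ generate the
rotations about it. The number $F(K_1)^2+F(K_2)^2-F(K_3)^2$ does not
depend on the point, by the invariance of the Killing form of
$\mathfrak{sl}(2,\R)$. At the projection of $q_m$ it equals
$\ell_m^2(1+o(1))$. It is therefore positive and arbitrarily small, a
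contradiction.
\end{proof}

The ends are not assumed to lie at a common height. To find the plane of
symmetry we use an integral argument, in the spirit of continuous Steiner
symmetrization~\cite{Br}.

\begin{proposition}\label{propsym}
After a vertical translation, a horizontal $k$-unduloid $\S$ is a simple
bigraph, and $\partial\S^+$ has $k$ components.
\end{proposition}
\begin{proof}
The function $h$ is bounded, and so is $t$ on $W$. Indeed, otherwise $W$
contains a copy of a half-space. We could then move a ball bounded by a
rotational $H$-sphere inside $W$ until it first touches $\S$,
contradicting the maximum principle.

The projection $\S\to\hh$ is proper and analytic, and $\nu\not\equiv0$.
Its critical values lie in a locally finite union of analytic arcs and
points. Over any other point, $W$ consists of finitely many vertical
{\em chords}. Denote the heights of their endpoints by $a_i<b_i$, and the
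horizontal parts of $N$ there by
$$n_i^-=\frac{\nabla a_i}{\sqrt{1+|\nabla a_i|^2}},\qquad
n_i^+=\frac{-\nabla b_i}{\sqrt{1+|\nabla b_i|^2}}.$$
Both fields have divergence $2H$. We claim that the locally bounded field
$J=\sum_i(a_i+b_i)(n_i^+-n_i^-)$ satisfies, as a distribution on $\hh$,
\begin{equation}\label{eqJ}
\dv J\leq-\sum_i|n_i^+-n_i^-|^2.
\end{equation}

Away from the critical values, \eqref{eqJ} follows from
$\langle G(\xi)-G(\xi'),\xi-\xi'\rangle\geq|G(\xi)-G(\xi')|^2$ for
$G(\xi)=\xi/\sqrt{1+|\xi|^2}$. Isolated points do not contribute. Across
a generic point of an arc, the chords can change in two ways. A chord may
shrink to a point; then $n^+-n^-\to0$ and $J$ does not jump. Or a chord
$[a,c]$ may split into $[a,b]$ and $[b,c]$. At the splitting point $N$ is
the unit normal $\eta$ of the arc that points to the side with two
chords. If $n^-$ and $n^+$ refer to the endpoints $a$ and $c$, the jump
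of $\langle J,\eta\rangle$ towards that side is
$$-(c-b)\big(1-\langle n^-,\eta\rangle\big)
-(b-a)\big(1-\langle n^+,\eta\rangle\big)\leq0.$$
Simultaneous changes can be treated one at a time. This
proves~\eqref{eqJ}.

Let $\chi$ be a cutoff on $\hh$ equal to $1$ on a disk of radius $L$,
supported in the concentric disk of radius $2L$, with
$|\nabla\chi|\leq2/L$. Test~\eqref{eqJ} with $\chi^2$. Since the heights
are bounded, the Cauchy--Schwarz inequality and Lemma~\ref{lemarea} give
$$\int_{\hh}\chi^2\sum_i|n_i^+-n_i^-|^2
\leq C\int_\S|\nabla\chi|^2\leq\frac{C'}{L}.$$
Hence $n_i^+=n_i^-$, so $a_i+b_i$ is locally constant. By analyticity,
the image of $\S$ is symmetric about the slice at height $(a_i+b_i)/2$.
A set of bounded height has at most one such slice, so we may assume that
all these chords are centered at $t=0$.

It follows that $h\nu\geq0$. By the maximum principle, $\nu>0$ where
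$h>0$ and $\nu<0$ where $h<0$. Also $\nu=0$ where $h=0$, since otherwise
$h$ has a local extremum forbidden by $\Delta h=-2H\nu$. So $\{h=0\}$ is
a smooth curve, and by Hopf's lemma it is a fold of the projection at
which chords shrink to points. Exchanging the endpoints of each chord is
therefore an involution of $\S$ that lifts $t\mapsto-t$ and fixes exactly
$\{h=0\}$.

The closed curves $E\cap\{x=c\}$ in the proof of Lemma~\ref{lemarea} have
vertical tangents, so the fixed set reaches every end. The involution
thus extends to a reflection of the sphere that compactifies $\S$, with
all $k$ ends on its fixed circle. Hence $\S^+$ is a disk bounded by $k$
curves. Lemma~\ref{lemcurv} bounds $A$.
\end{proof}

Let $U_n$ be the simple bigraph associated with $\cD(n)$. By uniqueness,
every isometry of $\cD(n)$ preserves $v$, hence also $g$ and $g_0$. This
has two consequences. First, let $\beta\subset\cD(n)$ be the line
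covering the great circle equidistant from the two punctures. It is fixed
by a reflection and invariant under the deck group, so it is a complete
geodesic of $g_0$. Second, $*dh$ vanishes along a lift of a shortest arc
between the punctures. The double of this lift is a closed curve of
length $2Rn$, the {\em neck} of $U_n$.

The horizontal unduloids of~\cite{MT1,MT2} are simple bigraphs with two
boundary curves, so each is some $U_n$. They form a continuous family
from the invariant horizontal cylinder, which is $U_\pi$, to a chain of
spheres, where the neck collapses. So every $U_n$ is one of them, and it
is properly embedded by~\cite{MT2}.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Theorem~\ref{thmbi} and Proposition~\ref{propsym}, it remains to show
that the simple bigraph $\S$ of a $k$-point surface $\cD$ is a horizontal
$k$-unduloid. As the double of a disk along $k$ boundary lines, it has
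genus zero and $k$ ends.

Identify $\mathcal E_j$ with a half of $\cD(n_j)$, and let $\gamma$ be
the generator of the deck group that maps this half into itself.
By~\eqref{eqlow} and Lemma~\ref{lemest}, the functions $v\circ\gamma^m$
subconverge smoothly to solutions on $\cD(n_j)$ that are positive and at
most $d$. By Proposition~\ref{propsol}, the whole sequence converges to
the height function of $U_{n_j}$. As $A$ is bounded, the convergence of
the surfaces extends along the gradient lines of $h$ to the collars, and
by reflection to the lower halves. So all pointed limits of $\S$ along
its $j$-th end are congruent to $U_{n_j}$.

In particular, the ray of $\beta$ in $\mathcal E_j$ projects to a curve
of infinite length in $\hh$ whose geodesic curvature tends to zero. Such
a curve is a quasigeodesic, so it is proper and stays at bounded distance
from a geodesic ray. Every point of the $j$-th end is at bounded
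intrinsic distance from $\beta$. Indeed, the collars have bounded width,
the sets $\{d\geq\delta\}\subset\cD(n_j)$ are compact modulo $\gamma$,
and $g$ and $\wh g$ are comparable on $\{d\geq\delta\}$. Hence $\S$ is
proper, and each end lies at bounded distance from a horizontal geodesic.

Suppose that an end had double points arbitrarily far out. The two
preimages would be at bounded intrinsic distance, by the quasigeodesic
property. This distance would also be bounded below, since $A$ is
bounded. In the limit $U_{n_j}$ would have a double point, which is
false. So the ends are embedded.

Finally, $\nabla\nu\neq0$ on $\partial\S^+$ by Hopf's lemma, so the
projection to $\hh$ has a fold there. Therefore
$W=\{(q,t)\mid q\in\S^+\cup\partial\S^+,\ |t|\leq h(q)\}$ is a properly
immersed three-manifold with boundary $\S$ and outer normal $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cortri}]
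We argue as in~\cite{GKS1}. For $k=3$, an affine change of variable
turns the polynomial in Proposition~\ref{propNev} into $z$ and puts any
chosen Stokes sector in a standard position. The developing map is then
unique up to a M\"obius transformation. Thus oriented $3$-point surfaces
with a marked point of $P$ correspond to ordered triples $(a_1,a_2,a_3)$
of distinct points of $\Sp$, up to rotation.

A triple with the given distances exists exactly under the stated
inequalities. If one of them is an equality, the points lie on a great
circle and the triple is unique up to rotation. Otherwise there are two
triples, distinguished by the sign of $\det(a_1,a_2,a_3)$. This sign does
not depend on the marking. Nor does it depend on the orientation of
$\cD$, since reversing it both reflects $\Sp$ and reverses the cyclic
order. So the two surfaces are not isometric.
\end{proof}

\section{The proof of Proposition~\ref{propreg}.}\label{secreg}

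Let $v$ be the solution on a logarithmic surface $\cD$, and identify
$(\cD,g)$ with its multigraph, so that $h=v$. We first show that $v$ is
very close to a cone near $P$. This forces the multigraph to become
vertical there, with bounded curvature, so that it can be reflected. The
constants below depend only on $H$ and on the number $\ve$ in
Definition~\ref{deflog}.

\begin{lemma}\label{lemcone}
There is $C>0$ such that $d-Cd^3\leq v\leq d$.
\end{lemma}
\begin{proof}
Choose $a>0$ with $r_a<\ve/2$, and let $V$ be the punctured
$r_a$-neighborhood of a point of $P$. On $V$, the function $w_a(d)$ is a
positive tame solution and $w_a(d)\leq d_V$. Lemma~\ref{lemcomp} gives
$v\geq w_a(d)\geq d-Cd^3$ there. Where $d\geq r_a$, it suffices to take
$C\geq r_a^{-2}$.
\end{proof}

\begin{lemma}\label{lemvert}
There is $C>0$ such that $\nu\leq Ch$ and $|A|\leq C$ on the multigraph
of $v$.
\end{lemma}
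\begin{proof}
By Lemma~\ref{lemest} we need only consider points $q$ where $h$ is
small. Then $r=d(q)$ is small by~\eqref{eqlow}, and $h(q)\geq r/2$ by
Lemma~\ref{lemcone}. Let $\sigma$ be the radial segment from $q$ to $P$,
and let $v'$ be the derivative of $v$ in the outward radial direction.
By~\eqref{eqconf}, the Cauchy--Schwarz inequality and
Lemma~\ref{lemcone},
$$\int_\sigma\nu\,ds_g=\int_0^r\sqrt{1-(v')^2}
\leq\Big(2r\int_0^r(1-v')\Big)^{1/2}
=\big(2r(r-v(q))\big)^{1/2}\leq Cr^2.$$
On the initial part of $\sigma$ of $g$-length $h(q)/2$ we have
$h\geq h(q)/2$, so $\nu\geq e^{-\Lambda}\nu(q)$ by Lemma~\ref{lemest}.
Hence $\nu(q)h(q)\leq Cr^2$, which gives $\nu\leq Ch$.

Lemma~\ref{lemest} and~\eqref{eqbasic} now give
$|A\nabla h|=|\nabla\nu|\leq\Lambda\nu/h\leq C$. As $|\nabla h|$ is close
to $1$ and $A$ is symmetric with constant trace, $A$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propreg}]
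Choose $\delta>0$ with $|\nabla h|\geq1/2$ on $\{h\leq\delta\}$.
By~\eqref{eqbasic} and Lemma~\ref{lemvert}, the field
$\nabla h/|\nabla h|^2$ has bounded covariant derivative there. The sets
$\{h\geq\delta'\}$ are complete for all $\delta'>0$, so its flow gives a
bi-Lipschitz diffeomorphism from $\{h=\delta\}\times(0,\delta]$ onto
$\{h\leq\delta\}$. Thus the completion of $(\cD,g)$ is a surface whose
boundary is a copy of $\{h=\delta\}$. The immersion and its normal are
Lipschitz, so they extend to the boundary, where $h=\nu=0$.

Fix a boundary point, and take Fermi coordinates $(x,\rho)$ on $\hh$
centered at its image, with $\partial_\rho=N$ there. The level curves of
$h$ near this point have bounded geodesic curvature in $\hh$. Hence the
nearby part of $\cD$ is a graph $\rho=f(x,t)$ over a rectangle
$|x|<s$, $0<t<s$, with small gradient. The second derivatives of $f$ are
bounded because $A$ is, and $f_t\to0$ as $t\to0$ because $\nu\to0$. The
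even extension of $f$ in $t$ is therefore of class $C^{1,1}$ and solves
the equation of constant mean curvature $H$ almost everywhere. By
elliptic regularity it is analytic.

Consequently, the double of the completion is a complete $H$-surface
$\S$ with bounded $h$ and $A$. The reflection $t\mapsto-t$ lifts to it
with fixed set $\{h=0\}$, and $\S^+=\cD$. Since $g\geq\wh g$ and $\cD$
has infinite area, $\S$ is noncompact. So it is a simple bigraph.
\end{proof}

\end{document}
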